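\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\CC{{\mathbb C}}
\def\GG{{\mathbb G}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\X{{\mathcal X}}
\def\E{{\mathcal E}}
\def\CH{{\rm CH}}
\def\ch{{\rm ch}}
\def\bp{{\bf p}}
\def\br{{\bf r}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The Limit of the Fourier-Mukai Transform in Arbitrary Torus Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula, in rational equivalence, for the specialization of the Fourier-Mukai transform on a degenerating abelian variety of any torus rank. Its input is the limit of the cycle on a regular Mumford model. For the canonical compactification we determine the ranks in which the limit of a cycle always determines the limit of its transform: they are $r\le 1$ in rational equivalence and $r\le 3$ in algebraic equivalence.
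\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a complete discrete valuation ring with field of fractions $K$ and algebraically closed residue field, and let $A$ be a $g$-dimensional abelian variety over $K$ with semi-abelian reduction. We write $B$ for the abelian part of the reduction, $r$ for its torus rank, $N$ for the cocharacter lattice of the torus and $Y\subset N$ for the period lattice.

By a \emph{model} of $A$ we mean a projective scheme $\X$ over $R$ obtained by Mumford's construction from a $Y$-periodic decomposition $\Sigma$ of $N_\RR$ into polytopes with vertices in $N$. Each cell $\sigma$ gives a bundle $q:X_\sigma\to B$ of complete toric varieties of dimension $r-\dim\sigma$, with a finite map $\nu_\sigma$ to the special fibre $X_0$. We put
$$[\sigma,z]=\nu_{\sigma*}q^*z \qquad (z\in \CH(B)),$$
where Chow groups have rational coefficients. The normalization $\nu$ of $X_0$ is the disjoint union of the $X_v$, for $v$ running over the vertices modulo $Y$. The model is regular if $\Sigma$ is a unimodular triangulation, and regular models exist after a finite extension of $K$. Primes denote the same objects for the dual abelian variety $A'$.

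Let $c$ be a cycle on $A$ with limit $c_0$ on $X_0$, and let $\varphi_0$ be the limit on $X_0'$ of its Fourier-Mukai transform $F(c)$. Van der Geer and Kouvidakis \cite{GK} expressed $\varphi_0$ in terms of $c_0$ and the transform $F_B$ of $B$ when $A$ is principally polarized and $r=1$. We do this for all $r$, with no condition on the polarization.

We need some notation. The monodromy pairing $\langle\ ,\ \rangle$ puts $N_\RR$ and $N'_\RR$ in duality. For a cell $\sigma$ let $N_\sigma$ be the lattice of integral vectors parallel to it. Integrals over $\sigma$ use the measure for which $N_\sigma$ has covolume $1$. For cells $\rho\in\Sigma$ and $\sigma\in\Sigma'$ of equal dimension, $\langle\rho,\sigma\rangle$ is the determinant of the pairing on bases of $N_\rho$ and $N'_\sigma$.

A period $y\in Y$ has an image $\bar y$ in $B$. Let $J_y\in\CH^1(B')$ be the restriction of the Poincar\'e class to $\{\bar y\}\times B'$. Extending linearly, we get $J_u$ for $u\in N_\RR$, and likewise classes $J'_{u'}$ on $B$ for $u'\in N'_\RR$.

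Finally, suppose that $\X$ is regular and write $c_0=\nu_*\gamma$. By translation $\gamma$ gives a class $\gamma_v$ on the smooth variety $X_v$ for every vertex $v$. For a simplex $\rho$ let $\gamma_\rho:\rho\to\CH(B)_\RR$ be the affine function whose value at a vertex $v$ is $q_*(\gamma_v|_{X_\rho})$.

\begin{theorem}\label{main}
Let $\X$ be a regular model of $A$ and $\X'$ any model of $A'$. Let $c$ be a cycle on $A$ with $c_0=\nu_*\gamma$. Then in $\CH(X_0')$ we have
$$
\varphi_0=\sum_{\rho,\sigma}(-1)^{\dim\rho}\,\langle\rho,\sigma\rangle^2\,
\Big[\sigma,\ \int_\rho\int_\sigma e^{-J_u}\,F_B\big(e^{-J'_{u'}}\,\gamma_\rho(u)\big)\,du'\,du\Big],
$$
where the sum is over $\rho\in\Sigma/Y$ and $\sigma\in\Sigma'/Y'$ with $\dim\rho=\dim\sigma$.
\end{theorem}

The integrands are polynomials with rational coefficients.

Suppose now that $A$ is principally polarized, so that $A'=A$ and $\langle\ ,\ \rangle$ is a scalar product. After a finite extension, the Voronoi decomposition of $Y$ defines the \emph{canonical model} of \cite{Na,AN}; we allow any translate of this decomposition. For $r=1$ this is the compactification used in \cite{GK}, but in general it is singular. Write $Y$ as an orthogonal sum of indecomposable lattices $Y_a$ of rank $r_a$. Each summand gives a divisor class $\eta_a$ on the normalization, see \S\ref{canonical}, and $\sum\eta_a$ is the theta class minus that of $B$. For $\bp=(p_a)$ with $0\le p_a\le r_a$ put $\eta^{[\bp]}=\prod\eta_a^{p_a}/p_a!$. We use $\equiv$ for algebraic equivalence.

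\begin{theorem}\label{alg}
Let $\X=\X'$ be the canonical model. Assume that each $Y_a$ has rank at most $3$ or has a simplicial Delaunay decomposition. Then for every cycle $c$ there are classes $z_\bp$ on $B$, unique up to algebraic equivalence, with $c_0\equiv\nu_*\big(\sum_\bp q^*z_\bp\cdot\eta^{[\bp]}\big)$, and
$$\varphi_0\equiv\nu_*\Big(\sum_\bp(-1)^{r-|\bp|}\,q^*F_B(z_\bp)\cdot\eta^{[\br-\bp]}\Big).$$
\end{theorem}

The hypothesis holds for all lattices of rank at most $3$ and for generic lattices of any rank. The case $r=1$ is \cite[Thm.~1.2]{GK}. One would like to have both theorems on the canonical model without restriction, but this is impossible.

\begin{theorem}\label{sharp}
Let $\X=\X'$ be the canonical model.
\begin{enumerate}
\item If $r\le1$, then $c_0=0$ implies $\varphi_0=0$.
\item For every $r\ge2$ there are a principally polarized abelian variety of torus rank $r$ over $\CC((t))$ and a cycle on it with $c_0=0$ and $\varphi_0\ne0$.
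\item For every $r\ge4$ there is such an example with $c_0=0$ and $\varphi_0\not\equiv0$.
\end{enumerate}
\end{theorem}

So regularity cannot be dropped from Theorem \ref{main}, and the bound $3$ in Theorem \ref{alg} is optimal. As an application of the method we also find the limits of the Beauville components of a cycle, in rational equivalence and in every rank; see \S\ref{beauville}.

In torus rank at most one, the Fourier transform and the weight decomposition have been studied over the moduli space by Bae, Feusi, Iribar L\'opez and Molcho \cite{BFIM}. For compactified Jacobians, Arinkin's Poincar\'e sheaf \cite{Ar} gives a transform over the boundary, which is used in \cite{MSY,BMP}. Ghosh and Shokrieh \cite{GS} constructed a transform on tropical cohomology and suggested that it should control degenerations. The determinants in Theorem \ref{main} are those of their transform. I know of no earlier formula for $\varphi_0$ in terms of $c_0$ and $F_B$ for $r\ge2$.

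As in \cite{GK}, we extend the Poincar\'e bundle to a modification of $\X\times_R\X'$ and compute in the special fibre. The computation of self-intersections of exceptional divisors is replaced by an integration by parts. For this we use Lagerberg's superforms \cite{La}, with coefficients in $\CH(B)$ and a differential twisted by the extension class. Lemma \ref{stokes} is a version, for these forms, of the tropical Stokes and Poincar\'e-Lelong formulas, cf.\ \cite{GuK}. Intersection theory over $R$ is that of \cite[Ch.~20]{F}; in particular, specialization commutes with proper push-forward and with Chern classes. We extend scalars from $\QQ$ to $\RR$ when convenient.

\section{Degenerations of arbitrary rank}\label{families}

We recall Mumford's construction; see \cite{Mu1}, \cite[Ch.~III]{FC}, \cite{Ku} and \cite[\S4]{Gu}. Let $1\to\TT\to G\to{\mathcal B}\to0$ be the Raynaud extension, so that $A^{\rm an}=G^{\rm an}/Y$. Let $M$ be the lattice dual to $N$. The valuation identifies $Y$ with a subgroup of finite index in $N$.

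The fan over $\Sigma\times\{1\}$ defines a torus embedding over $R$. Its contracted product with $G$ is a scheme $\tilde\X$ over ${\mathcal B}$ with an action of $Y$, and the formal completion of $\X$ is the quotient of that of $\tilde\X$. The special fibre $\tilde X_0$ is reduced, and $\pi:\tilde X_0\to X_0$ is \'etale. The $X_\sigma$ are the closed strata of $\tilde X_0$, with $X_\rho\subset X_\sigma$ if $\sigma\subset\rho$. An element $y\in Y$ maps $X_\sigma$ to $X_{\sigma+y}$ and covers the translation by $\bar y$. Cycles on $\tilde X_0$ are finite sums, and we use the symbol $[\sigma,z]$ there too.

A rational piecewise affine function $\psi$ on $\Sigma$ defines the $\QQ$-Cartier divisor $\sum\psi(v)X_v$ on $\tilde\X$. We denote its class by $c_1(\psi)$. It is zero for constant $\psi$. For $x\in M_\QQ$ we have $c_1(x)=q^*L_x$ on $\tilde X_0$, where $L_x\in\CH^1(B)$ is algebraically trivial and linear in $x$.

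Write $\rho\succ\tau$ if $\tau$ is a facet of $\rho$, and let $n_{\rho/\tau}$ represent the generator of $N_\rho/N_\tau$ pointing into $\rho$. For each cell $\sigma$ choose $\mu_\sigma\in M_\QQ$ that agrees with $d\psi$ on $N_\sigma$. The usual formula for a toric divisor gives
\begin{equation}\label{divisor}
c_1(\psi)\cap[\tau,z]=[\tau,L_{\mu_\tau}z]+\sum_{\rho\succ\tau}(\mu_\rho-\mu_\tau)(n_{\rho/\tau})\,[\rho,z].
\end{equation}
In particular
\begin{equation}\label{balance}
\sum_{\rho\succ\tau}x(n_{\rho/\tau})\,[\rho,z]=[\tau,L_xz]\qquad\text{for } x\in N_\tau^\perp .
\end{equation}

Let $T_y$ be the push-forward on $\CH(B)$ under translation by $\bar y$. Since $F_B\circ T_y=e^{J_y}F_B$, the $T_y$ extend to a polynomial action $u\mapsto T_u$ of $N_\RR$ by unipotent ring automorphisms of $\CH(B)_\RR$. This action fixes algebraically trivial divisor classes and is trivial modulo algebraic equivalence. On $X_0$ we have
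\begin{equation}\label{period}
[\sigma+y,T_yz]=[\sigma,z].
\end{equation}

Let $C=\bigoplus C^p$ be the vector space generated by symbols $[\sigma]$, for $\sigma\in\Sigma/Y$, graded by $\dim\sigma$, with the relations $\sum_{\rho\succ\tau} x(n_{\rho/\tau})[\rho]=0$ for $x\in N_\tau^\perp$. The next lemma is the periodic form of the presentation for toric bundles in \cite{CMN}.

\begin{lemma}\label{presentation}
The group $\CH(X_0)$ is generated by the symbols $[\sigma,z]$, linear in $z\in\CH(B)$, subject only to \eqref{balance} and \eqref{period}. Modulo algebraic equivalence it is $(\CH(B)/{\equiv})\otimes C$. The group $\CH(X_v)$ is generated by the classes $[X_\tau]\cdot q^*z$ with $v\in\tau$.
\end{lemma}

\begin{proof}
The Chow group of a scheme with a torus action is generated by the invariant subvarieties, and the relations are the divisors of eigenfunctions on such subvarieties \cite[Thm.~1]{FMSS}. An invariant subvariety of $X_0$ is the birational image of $q^{-1}Z\subset X_\tau$ for a subvariety $Z$ of $B$, and the pair $(\tau,Z)$ is unique up to $Y$. Eigenfunctions of weight $0$ give rational equivalence on $B$. Those of weight $x\in N_\tau^\perp$ give \eqref{balance}.

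The same argument applies to $X_v$, and to the product of $X_0$ with a smooth projective curve. The latter shows that the algebraically trivial classes are spanned by the $[\sigma,z]$ with $z\equiv0$.
\end{proof}

A base change of ramification index $l$ replaces $\Sigma$ and $Y$ by $l\Sigma$ and $lY$. It changes neither $X_0$ with its strata nor the limits of cycles. After a suitable base change, $\Sigma$ has a subdivision that defines a regular model \cite[Ch.~III]{KKMS}, \cite{Ku}.

Let $f$ be the morphism of models defined by a subdivision. Let $\zeta$ be a new cell and $\sigma$ the smallest old cell containing it. The map $X_\zeta\to X_\sigma$ is birational if $\dim\zeta=\dim\sigma$, and has fibres of positive dimension otherwise. Hence
\begin{equation}\label{push}
f_*[\zeta,z]=[\sigma,z]\ \text{ if }\dim\zeta=\dim\sigma,\qquad f_*[\zeta,z]=0\ \text{ otherwise}.
\end{equation}

\section{Extension of line bundles}\label{bundles}

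We use the uniformization of line bundles \cite[\S6]{BL}, \cite[\S4]{Gu} in the following form. To $h\in\CH^1(A)$ one attaches a class $h_B\in\CH^1(B)$ and a rational quadratic form $Q=Q_h$ on $N_\RR$. They are linear in $h$, compatible with pull-back by homomorphisms, and have these properties.
\begin{enumerate}
\item[(i)] If $\psi$ is rational piecewise affine on $\Sigma$ and $\psi-Q$ is $Y$-periodic, then $h$ extends to the class $\bar h$ of a $\QQ$-line bundle on $\X$ whose pull-back to $\tilde X_0$ is $q^*h_B+c_1(\psi)$.
\item[(ii)] We have $T_uh_B=h_B+L_{dQ(u)}$, where $dQ(u)\in M_\RR$ is the differential of $Q$ at $u$.
\item[(iii)] The Poincar\'e class $\ell$ on $A\times A'$ gives the Poincar\'e class $\ell_B$ on $B\times B'$ and the form $\langle u,u'\rangle$. If $h$ is ample, then $h_B$ is ample and $Q$ is positive definite. If $h$ is a principal polarization, then $dQ$ maps $Y$ onto $M$.
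\end{enumerate}

Indeed, the pull-back of a line bundle to $G^{\rm an}$ comes from ${\mathcal B}$. The valuation of its $Y$-linearization has the form $Q(u+y)-Q(u)$ for a polynomial $Q$ of degree at most $2$, and we absorb the linear part of $Q$ in $h_B$. After twisting by the divisor of $\psi$, the linearization extends to the formal model. The bundle then descends, and it is algebraic by Grothendieck's existence theorem. Property (ii) expresses the $Y$-invariance of $q^*h_B+c_1(\psi)$.

If $\Sigma$ is a triangulation, a function $\psi$ as in (i) always exists: interpolate $Q$ at the vertices. A base change of index $l$ replaces $Q$ by $Q/l$.

\section{A calculation in the special fibre}\label{calculation}

Let $\E$ be the exterior algebra on two copies of $M_\RR$. We write $x$ and $\bar x$ for the two copies of $x\in M_\RR$, and $\iota_n,\bar\iota_n$ for the two contractions with $n\in N_\RR$. If $n_1,\dots,n_p$ is a basis of $N_\sigma$ and $\omega\in\E$, let $\omega(\sigma)$ be the part of degree $0$ of $\prod_j(\bar\iota_{n_j}\iota_{n_j})\,\omega$. Only the part of $\omega$ of bidegree $(p,p)$ contributes, and
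\begin{equation}\label{det}
(x_1\bar x_1'\cdots x_p\bar x_p')(\sigma)=\det\big(x_i(n_j)\big)\det\big(x_i'(n_j)\big).
\end{equation}

A \emph{form} is a continuous map $u\mapsto\omega_u$ from $N_\RR$ to a finite dimensional subspace of $\CH(B)_\RR\otimes\E$ that is smooth on every closed cell. It is \emph{periodic} if $\omega_{u+y}=T_y\omega_u$ for $y\in Y$. With dual bases $x_i$ of $M$ and $n_i$ of $N$ we put
$$d=d_0+\delta,\qquad d_0=\sum_i x_i\,\partial_{n_i},\qquad \delta=\sum_iL_{x_i}\bar\iota_{n_i}.$$
This is an odd derivation, and $d^2=0$ on smooth forms. For a function $\psi$ we put $\overline{d\psi}=\sum\partial_{n_i}\psi\cdot\bar x_i$. Expressions like $d\omega$ and $\overline{d\psi}\,d\omega$ are understood cell by cell. Their value on $\sigma$ involves only derivatives along $\sigma$.

For $\omega$ of compact support, respectively periodic, we define
$$\tilde I(\omega)=\sum_{\sigma\in\Sigma}\Big[\sigma,\int_\sigma\omega(\sigma)\Big]\in\CH(\tilde X_0)_\RR,\qquad
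I(\omega)=\sum_{\sigma\in\Sigma/Y}\Big[\sigma,\int_\sigma\omega(\sigma)\Big]\in\CH(X_0)_\RR .$$
Fix a smooth function $\chi$ of compact support with $\sum_{y\in Y}\chi(u+y)=1$. If $\omega$ is periodic, possibly given cell by cell, then \eqref{period} yields
\begin{equation}\label{unfold}
\pi_*\tilde I(\chi\,\omega)=I(\omega),\qquad \pi_*\tilde I(d\chi\,\omega)=0 .
\end{equation}

\begin{lemma}\label{stokes}
Let $\omega$ be a form of compact support and $\psi$ a rational piecewise affine function. Then
$$\tilde I(d\omega)=0,\qquad c_1(\psi)\cap\tilde I(\omega)=\tilde I(\overline{d\psi}\;d\omega).$$
\end{lemma}

\begin{proof}
Let $\rho\succ\tau$. If $x$ vanishes on $N_\tau$ and $x(n_{\rho/\tau})=1$, then $(x\beta)(\rho)=(\bar\iota_{n_{\rho/\tau}}\beta)(\tau)$ for every $\beta$. So the divergence theorem on $\rho$ reads
\begin{equation}\label{st1}
\int_\rho(d_0\beta)(\rho)=-\sum_{\tau\prec\rho}\int_\tau(\bar\iota_{n_{\rho/\tau}}\beta)(\tau).
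\end{equation}
Next, $(\bar\iota_n\beta)(\tau)=0$ for $n\in N_\tau$. Choose the basis $n_i$ so that it contains a basis of $N_\tau$, and apply \eqref{balance} to the $x_i$ in $N_\tau^\perp$. This gives
\begin{equation}\label{st2}
\sum_{\rho\succ\tau}\big[\rho,(\bar\iota_{n_{\rho/\tau}}\beta)(\tau)\big]=\big[\tau,(\delta\beta)(\tau)\big].
\end{equation}
Together these show that $\tilde I(d_0\omega)=-\tilde I(\delta\omega)$, which is the first claim.

For the second, take $\mu_\sigma$ as in \eqref{divisor} and apply \eqref{st1} to $\beta=\bar\mu_\rho\omega$. We have $d_0\beta=-\bar\mu_\rho d_0\omega$, and $\mu_\rho-\mu_\tau$ vanishes on $N_\tau$. Therefore
$$\int_\rho(\bar\mu_\rho\,d_0\omega)(\rho)=\sum_{\tau\prec\rho}\int_\tau\Big((\mu_\rho-\mu_\tau)(n_{\rho/\tau})\,\omega+\bar\iota_{n_{\rho/\tau}}(\bar\mu_\tau\omega)\Big)(\tau).$$
Apply $[\rho,\ ]$ and sum over $\rho$. Use \eqref{st2} for $\beta=\bar\mu_\tau\omega$, where $\delta\beta=L_{\mu_\tau}\omega-\bar\mu_\tau\delta\omega$. By \eqref{divisor} the result is
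$$\tilde I(\overline{d\psi}\,d_0\omega)=c_1(\psi)\cap\tilde I(\omega)-\tilde I(\overline{d\psi}\,\delta\omega).\qedhere$$
\end{proof}

For a quadratic form $Q$ put $H_Q=\sum_{i,j}(\partial_{n_i}\partial_{n_j}Q)\,x_i\bar x_j$. By \eqref{det}, the number $e^{H_Q}(\sigma)$ is the determinant of the Hessian of $Q$ on a basis of $N_\sigma$. To $h\in\CH^1(A)$ with $Q=Q_h$ we attach the form
$$\hat h=T_uh_B+H_Q=h_B+d(\overline{dQ}),$$
where the equality is property (ii). The first expression shows that $\hat h$ is periodic, and the second that $d\hat h=0$.

\begin{proposition}\label{product}
Let $\bar h$ be an extension of $h$ as in {\rm (i)}, and let $\omega$ be a smooth periodic form with $d\omega=0$. Then $\bar h\cap I(\omega)=I(\hat h\,\omega)$.
\end{proposition}

\begin{proof}
By the projection formula, \eqref{unfold} and Lemma \ref{stokes},
$$\bar h\cap I(\omega)=\pi_*\tilde I\big(\chi h_B\,\omega+\overline{d\psi}\,d\chi\,\omega\big).$$
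Since $\psi-Q$ is periodic, \eqref{unfold} allows us to replace $\overline{d\psi}$ by $\overline{dQ}$. Now
$$d(\chi\,\overline{dQ}\,\omega)=-\overline{dQ}\,d\chi\,\omega+\chi\,(\hat h-h_B)\,\omega ,$$
and $\tilde I$ of the left side is zero. We get $\pi_*\tilde I(\chi\,\hat h\,\omega)=I(\hat h\,\omega)$.
\end{proof}

If $\kappa$ is given as a polynomial in divisor classes $h_i$, let $\hat\kappa$ be the same polynomial in the $\hat h_i$.

\begin{theorem}\label{kernel}
On every model the limit of $\kappa$ is $I(\hat\kappa)$.
\end{theorem}

\begin{proof}
Neither side changes under base change: the measure on a $p$-cell is multiplied by $l^p$ and each $H_Q$ is divided by $l$. Both sides are compatible with push-forward from a subdivision, the second by \eqref{push}. So we may assume that $\Sigma$ is a triangulation. Then the $h_i$ have extensions $\bar h_i$ as in (i), and the limit of $\kappa$ is $\kappa(\bar h_i)\cap[X_0]$. As $[X_0]=I(1)$, repeated use of Proposition \ref{product} finishes the proof.
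\end{proof}

\section{The basic construction - Proof of the main theorem}

In the next proposition $A'$ may be any abelian variety with semi-abelian reduction. A class $\kappa$ on a product acts by $\kappa_*c=p_{2*}(\kappa\cdot p_1^*c)$.

\begin{proposition}\label{corr}
Let $\X$ be regular and $\X'$ arbitrary, and let $\kappa$ be a polynomial in divisor classes on $A\times A'$. If $c_0=\nu_*\gamma$, then the limit of $\kappa_*c$ is
$$\Psi(\gamma):=\sum_{\rho\in\Sigma/Y}\ \sum_{\sigma\in\Sigma'/Y'}\Big[\sigma,\int_\rho\int_\sigma\hat\kappa_{(u,u')}(\rho\times\sigma)_*\,\gamma_\rho(u)\,du'\,du\Big].$$
Here $\hat\kappa_{(u,u')}(\rho\times\sigma)$ is a correspondence from $B$ to $B'$.
\end{proposition}

\begin{proof}
We first prove the formula for one choice of $\gamma$. Since $\X$ is regular and projective, the map $K_0(\X)\to K_0(A)$ is surjective. So $c$ is the restriction of $\ch(\xi)$ for some $\xi\in K_0(\X)_\QQ$. Then $c_0=\ch(\xi)\cap[X_0]$, and we may take $\gamma_v=\ch(\xi|_{X_v})$. For this choice $\gamma_\rho$ is the constant $q_*\ch(\xi|_{X_\rho})$.

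The scheme $\X\times_R\X'$ is the model defined by $\Sigma\times\Sigma'$. By Theorem \ref{kernel} the limit of $\kappa_*c$ is therefore $p_{2*}(p_1^*\ch(\xi)\cap I(\hat\kappa))$. For $\beta\in\CH(B\times B')$, flat base change and the projection formula give
$$p_{2*}\big(p_1^*\ch(\xi)\cap[\rho\times\sigma,\beta]\big)=\big[\sigma,\ \beta_*\,q_*\ch(\xi|_{X_\rho})\big].$$
So the limit is $\Psi(\gamma)$.

It remains to show that $\Psi(\gamma)$ depends only on $\nu_*\gamma$. For a vertex $v$ of $\Sigma$ let $\phi_v$ be the piecewise affine function that equals $1$ at $v$ and $0$ at the other vertices. Then $\gamma_\rho=\sum_{v\in\rho}\phi_v\cdot q_*(\gamma_v|_{X_\rho})$. Accordingly
$$\Psi(\gamma)=\sum_{v\bmod Y}\Psi_v(\gamma_v),$$
where $\Psi_v:\CH(X_v)\to\CH(X_0')$ collects the terms containing $\phi_v$. The maps $\Psi_v$ are compatible with translation by $Y$. By Lemma \ref{presentation} it suffices to prove that $\Psi_v([X_\tau]\cdot q^*z)$ is the same for all vertices $v$ of $\tau$. For then it defines a function of the symbol $[\tau,z]$ that respects \eqref{balance} and \eqref{period}.

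As $\X$ is regular, $[X_\tau]$ is the restriction to $X_v$ of the product of the $c_1(\phi_w)$ over the other vertices $w$ of $\tau$. Let $\chi'$ be a function on $N'_\RR$ as in \eqref{unfold}, and put
$$K_v=(1\times\pi')_*\,\tilde I(\phi_v\,\chi'\,\hat\kappa)\in\CH(\tilde X_0\times X_0')_\RR.$$
Then
$$\Psi_v([X_\tau]\cdot q^*z)=p_{2*}\Big(q^*z\prod_{w\in\tau,\ w\ne v}c_1(\phi_w)\cap K_v\Big).$$
So it is enough to show that $c_1(\phi_w)\cap K_v$ is symmetric in $v$ and $w$. We apply Lemma \ref{stokes} and use $d\hat\kappa=0$. The term containing $d\chi'$ vanishes as in \eqref{unfold}, and we find
$$c_1(\phi_w)\cap K_v=(1\times\pi')_*\,\tilde I\big(\chi'\;\overline{d\phi_w}\,d\phi_v\;\hat\kappa\big).$$
Consider the automorphism of $\E$ given by $x\mapsto\bar x$ and $\bar x\mapsto-x$. It sends $x\bar x'$ to $x'\bar x$. Hence it fixes every $H_Q$, and so $\hat\kappa$, and by \eqref{det} it does not change values on cells. It sends $\overline{d\phi_w}\,d\phi_v$ to $\overline{d\phi_v}\,d\phi_w$. This proves the symmetry.
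\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\kappa=e^\ell$. By (iii) we have $\hat\ell=\ell_B-J_u-J'_{u'}+H_Q$ with $Q=\langle u,u'\rangle$. On $N_\rho\oplus N'_\sigma$ the Hessian of $Q$ has the matrix $\left(\begin{smallmatrix}0&D\\D^t&0\end{smallmatrix}\right)$, where $D$ is the matrix of the pairing. Its determinant is $(-1)^{p}\langle\rho,\sigma\rangle^2$ if both cells have dimension $p$, and it is $0$ if the dimensions differ. The correspondence $e^{\ell_B-J_u-J'_{u'}}$ acts by $z\mapsto e^{-J_u}F_B(e^{-J'_{u'}}z)$. Now apply Proposition \ref{corr}.
\end{proof}

For example, in the situation of \cite{GK} we have $Y=N=\ZZ$ and $\gamma=q^*z+q^*w\cdot\eta$, where $\eta=[X_{[0,1]}]$ and $\eta^2=\eta\cdot q^*L$. The formula becomes $\varphi_0=\nu_*(q^*F_B(w)-q^*b\cdot\eta)$ with
$$b=\frac{e^L-1-L}{L^2}\,F_B\Big(\frac{e^L-1}{L}\,(z+wL)\Big)+\frac{e^{-L}-1+L}{L^2}\,F_B\Big(\frac{e^L-1}{L}\,z\Big).$$
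This is another expression for the class in \cite[Thm.~1.1]{GK}; recall that $\nu_*$ is not injective.

\section{The limit of the Beauville decomposition}\label{beauville}

Let $\CH^i_{(s)}$ be the subspace of $\CH^i$ on which $n^*$ acts by $n^{2i-s}$ \cite{B1,DM}. We write $z^{(s)}$ for the component of $z$ in $\bigoplus_i\CH^i_{(s)}$. Let $\X$ be regular and $c_0=\nu_*\gamma$. For $\rho\in\Sigma/Y$ of dimension $p$ we put
$$m_\rho=\int_\rho T_{-u}\gamma_\rho(u)\,du\in\CH(B),\qquad \omega_\rho=\frac{x_1\bar x_1\cdots x_{r-p}\bar x_{r-p}}{[N:Y]},$$
where the $x_i$ form a basis of $M\cap N_\rho^\perp$.

\begin{theorem}\label{components}
On every model of $A$, the limit of $c^{(s)}$ is $I\big(\sum_\rho T_u(m_\rho^{(s)})\,\omega_\rho\big)$. In particular it vanishes if $\CH_{(s)}(B)=0$, for instance if $s>g-r$.
\end{theorem}

\begin{proof}
Let $h$ be a symmetric ample class. Then $h^g$ is a positive multiple of the class of the origin of $A$, and $h_B^{g-r}$ is a positive multiple of that of $B$ \cite{B1,DM}. The form $\hat h^g$ is thus a multiple of $T_u[0_B]\,x_1\bar x_1\cdots x_r\bar x_r$, for a basis $x_i$ of $M$. The limit of $[0]$ has degree $1$. By Theorem \ref{kernel}, the form attached to $[0]=h^g/\deg h^g$ is therefore
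$$[N:Y]^{-1}\,T_u[0_B]\,x_1\bar x_1\cdots x_r\bar x_r .$$

We have $n^*c=\kappa_*c$ for $\kappa=(p_1-np_2)^*[0]$. By \eqref{det}, the correspondence $\hat\kappa(\rho\times\sigma)$ is zero unless $\dim\sigma=r-\dim\rho$. In that case it acts as
$$n^{2\dim\sigma}\,\omega_\rho(\sigma)\;T_{u'}\circ n^*\circ T_{-u}.$$
Proposition \ref{corr} shows that the limit of $n^*c$ is $I\big(\sum_\rho n^{2(r-\dim\rho)}\,T_u(n^*m_\rho)\,\omega_\rho\big)$. If $\gamma$ has codimension $i$, then $m_\rho$ has codimension $i-r+\dim\rho$. So $m_\rho^{(s)}$ occurs with the factor $n^{2i-s}$, and we compare powers of $n$.
\end{proof}

For $r=1$ and modulo algebraic equivalence, this is the description of the limit of the Beauville decomposition in the last section of \cite{GK}. In terms of the $m_\rho$, Theorem \ref{main} reads
\begin{equation}\label{moments}
\varphi_0=\sum_{\rho,\sigma}(-1)^{\dim\rho}\langle\rho,\sigma\rangle^2\Big[\sigma,\int_\sigma T_{u'}F_B(m_\rho)\,du'\Big].
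\end{equation}

\section{Applications to the canonical model}\label{canonical}

From now on $A$ is principally polarized by the symmetric class $\theta$, so that $Q_\theta=\frac12|u|^2$ and $N$ is the lattice dual to $Y$. The decomposition $\Sigma$ is a translate of the Voronoi decomposition. Its cells of dimension $p$ correspond to the Delaunay cells of dimension $r-p$, with inclusions reversed. The classes $m_\rho$ are computed on an auxiliary regular model, after a base change.

If the Delaunay cell dual to $\tau$ is a simplex, then the vectors $n_{\rho/\tau}$ satisfy exactly one linear relation modulo $N_\tau$, and its coefficients are positive. So in this case
\begin{equation}\label{simplex}
\text{the classes $[\rho]\in C$ with $\rho\succ\tau$ are positive multiples of one another.}
\end{equation}
Any two $p$-cells with $p\ge1$ can be joined by a chain of $p$-cells in which consecutive members share a facet. Hence $\dim C^p\le1$ if all Delaunay cells of dimension $r-p+1$ are simplices.

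Modulo algebraic equivalence we regard $I$ as a map $\E\to C_\RR$ on constant forms.

\begin{lemma}\label{line}
Let $Y$ be indecomposable, and assume that $r\le3$ or that its Delaunay decomposition is simplicial. Then $I(\E)\cap C_\RR^p$ has dimension at most $1$ for every $p$.
\end{lemma}

\begin{proof}
For $p=0$ and $p=r$, the part of $\E$ of bidegree $(p,p)$ is a line. The simplicial case was settled above, and it includes the indecomposable lattices with $r\le2$.

In rank $3$ two further types occur \cite{CS1}. Modulo $Y$, their maximal Delaunay cells are two tetrahedra $\pm\Delta$, together with either an octahedron or two quadrangular pyramids. Every edge and every triangle is a translate of a face of $\pm\Delta$.

The generators of $C^2$ thus correspond to the six edges of $\Delta$, and they are proportional by \eqref{simplex}. In $C^1$ the four faces of $\Delta$ give proportional classes, and so do those of $-\Delta$. The relations at a pyramid express its base in terms of its triangles. So $C^1$ is spanned by one class and its image under the symmetry $-1$ of the Voronoi decomposition. The invariants of this symmetry have dimension at most $1$, and they contain the image of $I$.
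\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
The decomposition $\Sigma$ is the product of decompositions $\Sigma_a$ belonging to the $Y_a$. Let $u_a$ be the component of $u$, and let $o_a$ be the centre of a maximal cell of $\Sigma_a$. Put $Q_a=\frac12|u_a|^2$ and
$$\psi_a=Q_a-\tfrac12\min_{y\in Y_a}|u_a-o_a-y|^2,\qquad \eta_a=c_1(\psi_a),\qquad H_a=H_{Q_a}.$$
The function $\psi_a$ is piecewise affine and $\psi_a-Q_a$ is periodic. So $\eta_a$ is $Y$-invariant up to algebraic equivalence, and by Lemma \ref{presentation} it acts on $C$. The proof of Proposition \ref{product} applies in $C$, with $L_x=0$, $T_u=1$ and $h_B=0$. It gives $\eta_a\cap I(\omega)=I(H_a\omega)$ for $\omega\in\E$. With $H^{[\bp]}=\prod H_a^{p_a}/p_a!$ we get
$$\nu_*(q^*z\cdot\eta^{[\bp]})\equiv z\otimes I(H^{[\bp]}).$$

Choose an orthonormal basis $x_1,\dots,x_r$ of $M_\RR$ adapted to the summands. For $U\subset\{1,\dots,r\}$ put $\varepsilon_U=\prod_{i\in U}x_i\bar x_i$. We say that $U$ has type $\bp$ if it contains $p_a$ indices from the $a$-th summand. Then $H^{[\bp]}$ is the sum of the $\varepsilon_U$ of type $\bp$.

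The Gram determinant of $N$ is $[N:Y]^{-1}$, so $I(\varepsilon_{\{1,\dots,r\}})$ has degree $1$. It follows that the degree of $\eta^{[\br-\bp]}\cap I(\omega)$ is the sum of the coefficients in $\omega$ of the $\varepsilon_U$ of type $\bp$. In particular the $I(H^{[\bp]})$ are linearly independent, which gives the uniqueness of the $z_\bp$.

On a product of cells, only those monomials survive whose factors in each summand have bidegree of the form $(p_a,p_a)$. So by Lemma \ref{line} the $I(H^{[\bp]})$ span $I(\E)$. Hence
$$I(\omega)=\sum_\bp t_\bp(\omega)\,I(H^{[\bp]}),$$
where $t_\bp(\omega)$ is the mean of the coefficients of the $\varepsilon_U$ of type $\bp$.

For a simplex $\rho$ of the auxiliary model, with basis $n_1,\dots,n_p$ of $N_\rho$, put $\omega'_\rho=\prod_j n_j\bar n_j$. Here we identify $N_\RR$ with $M_\RR$, so that $\omega'_\rho(\sigma)=\langle\rho,\sigma\rangle^2$. By Theorem \ref{components} and \eqref{moments},
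$$c_0\equiv\sum_\rho m_\rho\otimes I(\omega_\rho),\qquad \varphi_0\equiv\sum_\rho(-1)^{\dim\rho}F_B(m_\rho)\otimes I(\omega'_\rho).$$
Let $b_U$ be the coordinates of $n_1\wedge\dots\wedge n_p$ in the orthonormal basis. The coefficient of $\varepsilon_U$ in $\omega'_\rho$ is $b_U^2$. The number $\omega_\rho(\sigma)$ is the square of the Euclidean determinant of the union of bases of $N_\rho$ and $N_\sigma$. So by Laplace expansion the coefficient of $\varepsilon_{U^c}$ in $\omega_\rho$ is also $b_U^2$. Thus $t_{\br-\bp}(\omega'_\rho)=t_\bp(\omega_\rho)$, and this vanishes unless $\dim\rho=r-|\bp|$. The theorem follows with $z_\bp=\sum_\rho t_\bp(\omega_\rho)\,m_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (1)]
The case $r=0$ is clear. Let $r=1$. Modulo $Y$ there are one vertex $v$ and one edge $\sigma=[v,v+y]$. Let $x$ be the generator of $M$ with $x(y)>0$. By Theorem \ref{components} there is a form $\omega=T_u(z_0+z_1x\bar x)$ such that the limit of $c$ on every model is $I(\omega)$.

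By Lemma \ref{presentation}, the only relations among the $[v,\ ]$ and $[\sigma,\ ]$ are $[v,L_xz]+[\sigma,T_yz-z]=0$. So if $c_0=0$, there is a $z$ with
$$T_vz_0=L_xz,\qquad \int_\sigma T_uz_1\,du=T_yz-z .$$
These equations determine $z_0$ and $z_1$, since $\int_\sigma T_u\,du$ is a positive multiple of a unipotent operator. The form $d\beta$ with $\beta=(T_{u-v}z)\,\bar x$ has the same shape as $\omega$ and satisfies the same equations. Hence $\omega=d\beta$. By Lemma \ref{stokes} and \eqref{unfold}, on every model we have
$$I(d\beta)=-\pi_*\tilde I(d\chi\,\beta)=0.$$
So we may take $\gamma=0$ in Theorem \ref{main}.
\end{proof}

For parts (2) and (3) it suffices to treat $r=2$ and $r=4$. Indeed, we can multiply $A$ by a power of the Tate curve $\GG_m/t^\ZZ$ and $c$ by its origin. The new $c_0$ is zero. The new $\varphi_0$ restricts to the old one over a smooth point of the second factor.

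We use the following consequence of the Lefschetz decomposition \cite[\S5]{B2}. If $z\in\CH^i_{(s)}(A)$ and $n=g+s-2i\ge0$ satisfy $\theta^{n+1}z=0$, then $F(\theta^nz)=\pm n!\,z$. We shall find such a $z$ with nonzero limit for which $c=\theta^nz$ has limit zero. The choice of translate of the Voronoi decomposition plays no role in the computations.

\begin{proof}[Proof of Theorem \ref{sharp} (3)]
Let $Y=D_4$ be the lattice of vectors in $\ZZ^4$ with even sum. Let $A$ be the quotient of ${\rm Hom}(Y,\GG_m)$ by $Y$, where $y$ is the point $y'\mapsto t^{y\cdot y'}$. Then $B=0$ and $\CH(X_0)=C$.

Let $e_i$ be the standard basis and $x_i$ the coordinates. The character $2e_i$ induces a homomorphism $f_i:A\to\GG_m/t^\ZZ$. Put $z=f_1^*[0]-f_2^*[0]\in\CH^1_{(0)}(A)$. Then
$$\hat z=4(x_1\bar x_1-x_2\bar x_2),\qquad \hat\theta=\sum x_i\bar x_i,\qquad \hat\theta^3\hat z=0 .$$
By Theorem \ref{kernel} the class $\theta^3z$ has degree $0$. It lies in $\CH^4_{(0)}(A)=\QQ\,[0]$, so it is zero. Thus $c=\theta^2z$ satisfies $F(c)=\pm2z$.

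The maximal Delaunay cells of $D_4$ are cross-polytopes \cite[Ch.~4 and 21]{CS2}, so all Delaunay $2$-cells are triangles. Hence $C^3$ is a line. The degree against $\theta$ is nonzero on this line and zero on $c_0$. Therefore $c_0=0$.

The Voronoi cell of the origin is the $24$-cell with vertices $\pm e_i$ and $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$. So the Voronoi edges parallel to $e_1$ are the segments $[w,w+e_1]$ with $w\in(\ZZ+\frac12)^4$. They form two classes modulo $Y$. Every vertex lies on none of them, or on two that point in opposite directions. Hence there is a linear form on $C^1$ with value $1$ on these edges and $0$ on all others. Its value on $I(\hat z)$ is $8$. So $\varphi_0\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (2)]
\emph{The variety.} Let $E$ be a complex elliptic curve without complex multiplication. By Mumford's theorem \cite{Mu2}, $\CH_0(E\times E)$ is not supported on a curve. So there are $L,\beta\in{\rm Pic}^0(E)$ whose exterior product $\epsilon=L\times\beta$ is nonzero in $\CH^2(E\times E)$.

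Let $(A_1,\theta_1)$ be a principally polarized abelian surface over $\CC((t))$ with abelian part $E$, extension class $L$ and $Y_1=N_1=\ZZ$. It exists by Mumford's construction. Lift $\beta$ to $\lambda\in{\rm Pic}^0(A_1)$, so that $\hat\lambda=\beta$.

Let $A_2$ be the kernel of the sum map $A_1^3\to A_1$, with the polarization induced by the product. The kernel of this polarization is the diagonal copy of $A_1[3]$. Choose a subgroup $\Gamma$ of order $9$ of $A_1[3]$ that contains the toric part $\mu_3$ and lies in the $3$-torsion of the Raynaud extension. It is maximal isotropic, so $A=A_2/\Gamma$ is principally polarized, with $g=4$ and $r=2$. Its period lattice is that of $A_2$, namely the hexagonal lattice $Y$ of integral points in the plane $u_1+u_2+u_3=0$.

The characters $x_1=u_2-u_3$, $x_2=u_3-u_1$, $x_3=u_1-u_2$ correspond to homomorphisms $f_j:A\to A_1$. We put
$$z=\sum_{j=1}^3f_j^*(\theta_1\lambda)\in\CH^2_{(1)}(A).$$
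The class $\theta^2z$ lies in $\CH^4_{(1)}(A)\cong A(K)\otimes\QQ$. It is invariant under the cyclic permutation of the three coordinates, which has no nonzero invariants there. So $\theta^2z=0$, and $c=\theta z$ satisfies $F(c)=\pm z$.

\emph{The special fibre.} The isogeny $E\times E\to B$ identifies the Chow rings. By pull-back from $E$ we get classes $L_x$ and $\beta_x$ on $B$ that are linear in $x\in M_\QQ$ and satisfy $L_x^2=L_x\beta_x=0$. Hence $L_xL_{x'}=0$ for all $x,x'$. Also $L_x\beta_{x'}$ is alternating in $x,x'$, with $L_{u_1}\beta_{u_2}=\epsilon$. A product of two divisor classes on $E$ vanishes, so
$$\hat z=\sum_j\beta_{x_j}\,x_j\bar x_j .$$

The Voronoi decomposition is the hexagonal tiling. Let $\varpi_i\in N$ be the vector with $u_j(\varpi_i)=\delta_{ij}-\frac13$. Modulo $Y$ there are three edges $\sigma_i$, of length $1$ and direction $\varpi_i$. There are two classes of vertices. At a \emph{positive} vertex the edges leave in the directions $\varpi_i$, and at a \emph{negative} vertex in the directions $-\varpi_i$. Note that $x_j(\varpi_i)^2$ is $1$ for $i\ne j$ and $0$ for $i=j$.

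\emph{The limit of $c$ is zero.} Let $w$ be a zero-cycle on $B$. By \eqref{balance}, the class $\{w\}=[\sigma,w]$ is the same for all edges $\sigma$. Then \eqref{period} gives $\{T_yw\}=\{w\}$, and hence $\{T_uw\}=\{w\}$ for all $u$.

We have $\hat\theta=T_u\theta_B+H_{Q_\theta}$. The product $H_{Q_\theta}\,x_j\bar x_j$ does not depend on $j$, and $\sum_j\beta_{x_j}=0$. So $H_{Q_\theta}\hat z=0$, and Theorem \ref{kernel} gives
$$c_0=I(T_u\theta_B\cdot\hat z)=2\sum_j\{\theta_B\,\beta_{x_j}\}=0 .$$

\emph{The limit of $z$ is not zero.} Define $\Phi:\CH_2(X_0)\to\CH^2(B)$ on generators as follows:
\begin{itemize}
\item $\Phi([v,w])=\pm T_{-v}w$ for a vertex $v$ of sign $\pm$ and $w\in\CH^2(B)$;
\item $\Phi([\sigma,w])=L_{u_i}w$ for an edge $\sigma$ of direction $\varpi_i$ and $w\in\CH^1(B)$;
\item $\Phi([\zeta,1])=0$ for a hexagon $\zeta$.
\end{itemize}

We check the relations of Lemma \ref{presentation}. Since $E$ has no complex multiplication, $\CH^1(B)$ is spanned by algebraically trivial classes and by pull-backs from $E$ along the $f_j$. So for $w\in\CH^1(B)$ the difference $T_uw-w$ is of the form $L_{x'}$, and therefore
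$$T_u(L_xw)=L_xT_uw=L_xw.$$
This shows that $\Phi$ respects \eqref{period}. Together with $\sum_ix(\varpi_i)u_i=x$, it also gives \eqref{balance} at a vertex. The relation \eqref{balance} at an edge holds because $L_{u_i}L_x=0$.

So $\Phi$ is well defined, and
$$\Phi(I(\hat z))=\sum_j\sum_{i\ne j}L_{u_i}\beta_{x_j}=-\sum_jL_{u_j}\beta_{x_j}=-6\,\epsilon\ne0 .$$
Hence $\varphi_0=\pm I(\hat z)\ne0$.
\end{proof}

\end{document}
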